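\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ch}{\mathrm{char}\,}
\newcommand{\sep}{\mathrm{sep}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Signed Sums on Abelian Varieties over Cyclic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a non-trivial abelian variety over a field $K$ with procyclic
absolute Galois group. We give a short proof of the theorem of Im and Larsen
that $A(K)$ is Zariski-dense when $K$ is infinite, and of infinite rank when
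$K$ is not algebraic over a finite field. The proof works in every
characteristic, so their hypothesis $\ch K\neq 2$ can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

For a field $K$, we write $K^{\sep}\subset\bar K$ for a separable and an
algebraic closure. The following term is taken from \cite{IL}.

\begin{definition}
A field $K$ is \emph{cyclic} if some element $\sigma$ generates a dense
subgroup of $\Gal(K^{\sep}/K)$.
\end{definition}

Among the cyclic fields are $\bbr$, $\bbc((x))$, and the \emph{locally finite}
fields, that is, the algebraic extensions of finite fields. We give short
proofs of the following two theorems, which B.-H.~Im and M.~Larsen \cite{IL}
proved for $\ch K\neq 2$.

\begin{thm}
\label{Density}
Over an infinite cyclic field $K$, every abelian variety has a Zariski-dense
set of $K$-points.
\end{thm}

\begin{thm}
\label{Rank}
Over a cyclic field $K$ which is not locally finite, every non-trivial abelian
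variety $A$ satisfies $\dim A(K)\otimes\bbq=\infty$.
\end{thm}

Applying Theorem~\ref{Rank} to the fixed field of one automorphism, we obtain:

\begin{cor}
If $K_0$ is an infinite, finitely generated field and
$\sigma\in\Gal(K_0^{\sep}/K_0)$, then every non-trivial abelian variety over
$K_0$ has infinite rank over $(K_0^{\sep})^\sigma$.
\end{cor}

G.~Frey and M.~Jarden \cite{FJ} proved this for almost all $\sigma$, and also
for almost all finite tuples of automorphisms. Larsen \cite{La} asked whether
it holds for every tuple; we do not settle that question. In characteristic
$\neq 2$, Ramsey theory gives a positive answer for Jacobians of split
hyperelliptic curves \cite{HJ}. Other partial results are surveyed in
\cite{Survey}. A related line of work concerns ample (or large) fields: see
A.~Fehm and S.~Petersen \cite{FP} for ranks, and a recent preprint of
W.~Johnson \cite{Jo}, of which we have seen only an excerpt, for a density
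argument using symmetric powers of curves. For arbitrary abelian varieties over
cyclic fields, the only earlier proof we know is that of \cite{IL}, and the
case of characteristic $2$ appears to be new.

That proof, which builds on \cite{La} and \cite{Im}, starts from the remark
that a cycle of even length $n$ is an odd permutation. One constructs a curve
which maps to $A$ and is a degree $n$ cover of $\bbp^1$ with alternating
monodromy group $\cA_n$. A cyclic group cannot act transitively on an
unramified fiber, so there are rational points obtained by summing over proper
parts of fibers. The difficulty is to construct the cover. This takes a
function with carefully prescribed differential, a count of primes, an analysis
of ramification, and a theorem of Babai on primitive permutation groups.

We keep from \cite{IL} the idea of summing over a moving finite set of even
size, but we allow $\sigma$ to act transitively. When it does, the
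\emph{alternating} sum along the cycle is negated by $\sigma$, and so is a
rational point of the quadratic twist. We therefore place the finite set in
$A\times A'$, where $A'$ is the quadratic twist of $A$. If $\sigma$ is
intransitive, the first coordinates give a point of $A(K)$. If it is
transitive, the second coordinates do.

This simplifies the proof in three ways. First, no special cover is needed: it
is enough to cut $A\times A'$ by general hypersurfaces of even degree. Second,
these sections are defined over $K$, so there is no descent from an auxiliary
field. Third, their monodromy is highly transitive, and this excludes torsion
by linear algebra (Proposition~\ref{Non-invariant}). Thus we do not need the
finiteness of torsion of bounded degree, which is derived in \cite{IL} from
Weil's bound for Frobenius eigenvalues and the Mordell--Weil--N\'eron theorem.
We use only the theorems of Bertini and B\'ezout, basic facts on abelian
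varieties, and Hilbert's irreducibility theorem. The last is used in its usual
form, whereas a weak consequence of it suffices in \cite{IL}.

Two of our tools are familiar. Proving multiple transitivity by means of an
irreducible incidence variety is classical; see \cite{Ha}, and \cite{Ka} for
arbitrary characteristic. Specializing a cover with large monodromy to gain
rank is done in \cite{GJ}, \cite[\S2]{Survey}, and \cite{CI}. The last two use
the irreducibility of the standard representation, which appears below as an
averaging argument, together with the torsion theorem just mentioned or with
N\'eron's specialization theorem.

\section{Constructing Signed Sums}

From now on, $K$ is an infinite cyclic field, $\sigma$ is a topological
generator of $\Gal(K^{\sep}/K)$, and $A$ is an abelian variety over $K$ of
dimension $g\ge 1$. We put
$$k=2g+3.$$

If $K$ has a separable quadratic extension, let $A'$ be the twist of $A$ by the
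automorphism $-1$ along this extension. It is an abelian variety over $K$ with
a $K^{\sep}$-isomorphism $\iota\colon A'\to A$ such that
\begin{equation}
\label{twist}
\sigma(\iota(y))=-\iota(\sigma(y))\qquad\text{for all }y\in A'(K^{\sep}).
\end{equation}
This makes sense in every characteristic. If $K$ has no such extension, let
$A'=A$ and let $\iota$ be the identity. Put $B=A\times A'$, and define
surjective homomorphisms $f_\pm\colon B\to A$ over $K^{\sep}$ by
$$f_+(x,y)=x,\qquad f_-(x,y)=\iota(y).$$

\begin{lem}
\label{signs}
Let $S\subset B(K^{\sep})$ be a non-empty, finite, $\sigma$-stable set of even
cardinality. There exist $f\in\{f_+,f_-\}$ and a non-constant function
$c\colon S\to\{\pm1\}$ such that
$$\sum_{z\in S}c(z)f(z)\in A(K).$$
\end{lem}

\begin{proof}
It suffices to make the sum $\sigma$-invariant. If $\sigma$ has more than one
orbit on $S$, take $f=f_+$, and let $c$ be $1$ on one orbit and $-1$ on the
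others.

Otherwise $\sigma$ acts as a single cycle of even length, and we can choose $c$
with $c(\sigma(z))=-c(z)$ for all $z$. The stabilizer of $c$ in
$\Gal(K^{\sep}/K)$ is open of index $2$, so $K$ has a separable quadratic
extension and (\ref{twist}) holds. Take $f=f_-$. Then $\sigma$ sends $c(z)f(z)$
to $c(\sigma(z))f(\sigma(z))$, so it permutes the terms of the sum.
\end{proof}

To obtain a supply of sets $S$, fix a projective embedding of $B$ over $K$. Let
$V$ be the affine space of $2g$-tuples of forms of degree $2k$ on the ambient
projective space. For a point $t$ of $V$, let $Z_t$ be the subscheme of $B$ on
which these forms vanish. As $B$ is smooth of dimension $2g$, the theorems of
Bertini and B\'ezout give a dense open subset $U\subset V$ over which the $Z_t$
form a finite \'etale family of degree
$$n=(2k)^{2g}\deg B.$$
Note that $n$ is even and $n\ge k$. For a field $E\supset K$ and $t\in U(E)$,
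we regard $Z_t$ as an $n$-element, Galois-stable subset of $B(E^{\sep})$. For
$1\le j\le n$, let
$$Y_j=\{(t,z_1,\ldots,z_j)\in U\times B^j\mid
z_1,\ldots,z_j\in Z_t\text{ are distinct}\}.$$
This is the complement of the diagonals in the $j$th fiber power of the family,
so it is a finite \'etale cover of $U$.

\begin{lem}
\label{family}
\leavevmode
\begin{enumerate}
\item[(i)] The variety $Y_k$ is geometrically irreducible.
\item[(ii)] Let $h$ be a non-constant morphism from $B_{\bar K}$ to a variety
over $\bar K$. Then $h$ is injective on $Z_t$ for all $t$ in a dense open subset
of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Any $k$ distinct points of projective space impose independent conditions on
forms of degree $2k$, since a product of $2k$ linear forms can be made to
vanish at any $k-1$ of them and not at the remaining one. So if we let $t$
range over all of $V$ in the definition of $Y_k$, we get a vector bundle over
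the complement of the diagonals in $B^k$. As $Y_k$ is a non-empty open subset
of this bundle, it is geometrically irreducible and dominates $B^k$.

It follows that the equation $h(z_1)=h(z_2)$ defines a closed subset of
$Y_{k,\bar K}$ of dimension less than $\dim Y_k=\dim U$. Removing the closure
of its image from $U$ gives (ii).
\end{proof}

Shrinking $U$, we assume that $f_+$ and $f_-$ are injective on every $Z_t$ with
$t\in U$.

\section{The Density Theorem}

The next proposition shows that signed sums do not degenerate, and it serves
for both theorems. We will take $M$ to be the group of points, over some field,
of an abelian variety of dimension $\le g$. The hypothesis on $M$ then holds
because multiplication by any prime $\ell$, the characteristic included, is an
isogeny of degree $\le\ell^{2g}$ \cite[\S6]{Mu}.

\begin{prop}
\label{Non-invariant}
Let a group $\Gamma$ act by automorphisms on an abelian group $M$ such that
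$|M[\ell]|\le\ell^{2g}$ for all primes $\ell$. Let $\Gamma$ also act
$k$-transitively on a finite set $S$ with $|S|\ge k=2g+3$. If $f\colon S\to M$
is injective and $\Gamma$-equivariant, and $c\colon S\to\{\pm1\}$ is
non-constant, then the image of
$$P=\sum_{z\in S}c(z)f(z)$$
in $M\otimes\bbq$ is not fixed by $\Gamma$.
\end{prop}

\begin{proof}
By $2$-transitivity, the differences $f(z)-f(z')$ with $z\neq z'$ all have the
same order $m>1$. We claim that $m=\infty$. If not, let $\ell$ be a prime
factor of $m$, and put $h=(m/\ell)f$. The differences $h(z)-h(z')$ have order
exactly $\ell$. Hence $h$ is injective, and $h(S)$ lies in a coset of
$M[\ell]$, which is an affine space of dimension $\le 2g$ over $\bbf_\ell$.
Choose $S_0\subset S$ with $|S_0|\le 2g+1$ such that $h(S)$ lies in the affine
span of $h(S_0)$. An element of $\Gamma$ which fixes $S_0$ pointwise then fixes
$h(S)$ pointwise, and so acts trivially on $S$. But by $k$-transitivity, some
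element fixes $S_0$ pointwise and interchanges two other points. This proves
the claim.

Now work in $M\otimes\bbq$, where by the claim the $f(z)$ are still distinct.
Suppose that $P$ is fixed by $\Gamma$. The element $T=\sum_{z\in S}f(z)$ is
fixed as well. Choose $w\in S$ with $c(w)=1$, and let $a<1$ be the mean of $c$
on $S\setminus\{w\}$. The stabilizer of $w$ acts on $S\setminus\{w\}$ through a
finite transitive group. Averaging $P$ over this group gives
$$P=f(w)+a\,(T-f(w)).$$
Thus $f(w)=(P-aT)/(1-a)$ is fixed by $\Gamma$. This is absurd, since $\Gamma$
moves $w$.
\end{proof}

Density follows by applying this to the generic member of the family $Z_t$.

\begin{proof}[Proof of Theorem~\ref{Density}]
We regard all varieties as defined over $\bar K$. The Zariski closure $C$ of
$A(K)$ is a closed subgroup of $A$. Suppose $C\neq A$, and let
$q\colon A\to A/C$ be the map to the quotient, a non-trivial abelian variety.
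Consider the finitely many morphisms
$$F_{f,c}\colon Y_n\to A/C,\qquad
(t,z_1,\ldots,z_n)\mapsto\sum_{i=1}^n c_i\,q(f(z_i)),$$
where $f\in\{f_+,f_-\}$ and $c\in\{\pm1\}^n$ is non-constant.

Let $E=\bar K(U)$, and let $\eta\in U(E)$ be the generic point. By
Lemma~\ref{family}, the group $\Gamma=\Gal(E^{\sep}/E)$ acts $k$-transitively
on $Z_\eta$, and the $\Gamma$-equivariant maps $q\circ f_\pm$ are injective on
$Z_\eta$. Proposition~\ref{Non-invariant}, with $M=(A/C)(E^{\sep})$, shows that
no $F_{f,c}$ vanishes at any point above $\eta$. As $Y_n\to U$ is finite, the
zero loci of the $F_{f,c}$ therefore lie above a proper closed subset of $U$.

Since $K$ is infinite, there is a point $t\in U(K)$ outside this subset.
Lemma~\ref{signs}, applied to $Z_t$, gives a signed sum in $A(K)\subset C$,
that is, a zero of some $F_{f,c}$ above $t$. This is a contradiction.
\end{proof}

\section{The Infinite Rank Theorem}

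For the rank, we apply Proposition~\ref{Non-invariant} to a special member of
the family. It is supplied by Hilbert's irreducibility theorem, which holds
over every infinite, finitely generated field; see
\cite[Chap.~9, Th.~4.2]{Lang} or \cite[Th.~13.4.2]{FrJ}.

\begin{thm}[Hilbert irreducibility]
\label{Hilbert}
Let $K_0$ be an infinite, finitely generated field, $W$ a dense open subset of
an affine space over $K_0$, and $Y\to W$ a finite \'etale morphism with $Y$
irreducible. Then the fiber $Y_t$ is irreducible for some $t\in W(K_0)$.
\end{thm}

This is the usual statement about polynomials, applied to the minimal
polynomial of a primitive element of the separable extension $K_0(Y)/K_0(W)$.
It does not require $Y$ to be geometrically irreducible.

\begin{proof}[Proof of Theorem~\ref{Rank}]
Suppose that $A(K)\otimes\bbq$ is finite-dimensional. Choose a finitely
generated subfield $K_0\subset K$ over which $A$, $A'$, the embedding of $B$,
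and $U$ are defined, and such that $A(K_0)$ spans $A(K)\otimes\bbq$. As $K$ is
not locally finite, we can take $K_0$ to be infinite. Enlarging $K_0$ if
necessary, we can also assume that $\iota$, and hence each of $f_\pm$, is
defined over a finite separable extension $L_0\subset K^{\sep}$ of $K_0$. We
now regard $A$, $B$, $U$, and $Y_k$ as varieties over $K_0$, and we take
$K_0^{\sep}$ inside $K^{\sep}$.

By Lemma~\ref{family}(i), the finite \'etale cover
$Y_k\otimes_{K_0}L_0\to U$ is irreducible. By Theorem~\ref{Hilbert}, its fiber
over some $t\in U(K_0)$ is irreducible. This says that
$\Gamma=\Gal(K_0^{\sep}/L_0)$ acts $k$-transitively on
$Z_t\subset B(K_0^{\sep})$.

Since $t\in U(K)$, the set $Z_t$ is $\sigma$-stable, and Lemma~\ref{signs}
gives a point
$$P=\sum_{z\in Z_t}c(z)f(z)\in A(K)$$
with $f\in\{f_+,f_-\}$ and $c$ non-constant. The map
$f\colon Z_t\to A(K_0^{\sep})$ is injective by the choice of $U$ and
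$\Gamma$-equivariant by the choice of $L_0$. By
Proposition~\ref{Non-invariant}, the point $NP$ is not fixed by $\Gamma$ for
any integer $N\ge1$. On the other hand, $A(K_0)$ spans $A(K)\otimes\bbq$, so
$NP\in A(K_0)$ for some $N\ge 1$. This contradiction completes the proof.
\end{proof}

\end{document}
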